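\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\NC}{\ensuremath{\mathbf{NC}}}

\title{Parallel computations in solvable matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give deterministic algorithms for solvable matrix groups of arbitrary degree that use polylogarithmic time and polynomially many processors. Solvability is decided in \NC{} over number fields and over finite fields of small characteristic. For finite solvable groups, order, membership, presentations, normal closures, kernels, and Sylow and Hall subgroups are computed in \NC. Over finite fields these last results assume that the exponent of the group is smooth; over number fields no such assumption is needed.
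\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic algorithmic problems for permutation groups have been known since the 1980s to lie in \NC, the class of problems solvable in polylogarithmic time by polynomially many processors. The same is true of linear algebra. Matrix groups generalize the first subject and rely on the second, but their parallel complexity is far less understood. Solvable matrix groups have had deterministic polynomial-time algorithms since the work of Luks in 1992. To our knowledge, it has remained open whether their order and membership problems, or even the problem of recognizing them, lie in \NC.

We show that they do. Throughout, a group is given by a list of generating matrices, and the degree is part of the input. We decide solvability in \NC{} for arbitrary matrix groups over finite fields of small characteristic. For solvable groups of smooth exponent, we compute the order, test membership, and find presentations, kernels of homomorphisms, and Hall subgroups. Membership testing is constructive: a positive answer comes with a straight-line program in the given generators. Some smoothness assumption is to be expected here, since for cyclic groups constructive membership is the discrete logarithm problem.

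We also treat characteristic zero. We decide in \NC{} whether a finitely generated, possibly infinite, matrix group over a number field is solvable, and whether it is both finite and solvable. In the latter case our structural algorithms apply with no further assumption.

\subsection{Earlier work and summary of results}

McKenzie and Cook~\cite{MC} placed membership in abelian permutation groups in \NC. Luks and McKenzie~\cite{LM} handled solvable permutation groups, and Babai, Luks and Seress~\cite{BLS} all permutation groups. Kantor, Luks and Mark~\cite{KLM} added Sylow subgroups. These results do not apply directly to matrix groups, which need not have small permutation representations. For example, the Heisenberg group of order $2^{2m+1}$ lies in $\GL_{m+2}(\F_2)$ but has no faithful action on fewer than $2^m$ points.

The closest earlier work is that of Luks~\cite{Luks}. He tests solvability of matrix groups over finite fields in polynomial time. When the primes dividing the group order, other than the characteristic, are polynomially bounded, he also computes order, membership, presentations, kernels and Sylow subgroups for solvable groups. Miyazaki~\cite{Miy} extended these methods to groups with small non-abelian composition factors, and randomized algorithms for wider classes were given in~\cite{BB,BBS}. Over number fields, finiteness~\cite{BBR} and solvability~\cite{Beals} can be decided in polynomial time; see~\cite{DFO} for practical algorithms. All these matrix group algorithms are sequential.

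We consider the following problems for a matrix group $G=\langle S\rangle$.
\begin{enumerate}[(I)]
\item\label{P:solv} Decide whether $G$ is solvable.
\item\label{P:order} Compute $|G|$, a composition series, and a presentation of $G$.
\item Given a matrix $g$, decide whether $g\in G$, and if so express $g$ by a straight-line program over $S$.
\item Compute normal closures and the derived series.
\item Compute kernels and preimages under homomorphisms, and find the center and the Fitting subgroup.
\item\label{P:hall} Given a set $\pi$ of primes, find a Hall $\pi$-subgroup.
\end{enumerate}
Over finite fields of small characteristic, we solve (\ref{P:solv}) in \NC{} for all groups (Theorem~\ref{th:solvable}). We solve (\ref{P:order})--(\ref{P:hall}) in \NC{} for solvable groups that are tame in the sense of \S\ref{se:tame} (Theorems~\ref{th:membership}, \ref{th:kernel} and~\ref{th:hall}, and Corollary~\ref{co:center}). The results for number fields are Theorems~\ref{th:Qsolvable} and~\ref{th:Qfinite}. In particular, all these problems can be solved in polylogarithmic space.

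The main step is Theorem~\ref{th:action}. For a completely reducible solvable group of degree $n$, it constructs in \NC{} an action on at most $n^7$ points with abelian kernel. The obstacle is that each passage to a subgroup multiplies the number of generators, while no membership test is yet available for discarding redundant ones. We arrange that a step which divides the degree by $t$ passes to a subgroup of index at most $t^7$, so the total growth is polynomial. The use of commutators to locate a normal subgroup of class at most two comes from~\cite{Luks}, and the method of sifting through a short normal series comes from~\cite{LM}.

Luks also computes stabilizers of vectors, which we do not attempt. That problem contains the set stabilizer problem for permutation $2$-groups, for which we know of no \NC{} algorithm.

\subsection{Parallel computation}

We write $L$ for the size of the input and call a number \emph{tiny} if it is bounded by a fixed polynomial in $L$. An \emph{\NC{} algorithm} is a deterministic parallel algorithm that uses $L^{O(1)}$ processors and time $(\log L)^{O(1)}$. A loop of polylogarithmically many \NC{} steps is again in \NC, provided that a single polynomial bounds the size of the data passed from each step to the next. We verify this proviso whenever we iterate.

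We use the following known algorithms.
\begin{enumerate}[({A}1)]
\item Over $\Q$, and over $\F_r$ for a tiny prime $r$, iterated matrix products, determinants, inverses, ranks and solution spaces of linear systems are computable in \NC~\cite{BGH,Mul}. Comparing the ranks of all initial segments of a list of vectors therefore selects a basis from the list. Fractions are not required to be in lowest terms.
\item Iterated products of integers, division with remainder, and Chinese remaindering for tiny primes are in \NC~\cite{BCH}.
\item Solvability of a permutation group is decidable in \NC. For solvable permutation groups, order, membership and the derived subgroup are computable in \NC~\cite{LM}.
\end{enumerate}
We also need two facts about solvable linear groups.
\begin{enumerate}[({B}1)]
\item There is a constant $c_0$ such that every solvable linear group of degree at most $n$, over any field, has derived length at most $\ell=\lceil c_0\log_2 2n\rceil$~\cite{New}.
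\item A solvable irreducible group of linear transformations of a finite vector space $W$ has order at most $|W|^{9/4}$~\cite{Pal,Wolf}.
\end{enumerate}

\subsection{Tame groups}\label{se:tame}

All finite fields in this paper have tiny characteristic. Restriction of scalars embeds $\GL_n(\F_{p^f})$ in $\GL_{nf}(\F_p)$, so we work over prime fields. Matrices act on row vectors, and we write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

Let a tiny integer $\mu$ and an integer $\kappa=(\log L)^{O(1)}$ be given, and let $E$ be the product of all primes up to $\mu$. We call a subgroup
\begin{equation}\label{eq:product}
G\le \GL_{n_1}(\F_{p_1})\times\cdots\times\GL_{n_k}(\F_{p_k})
\end{equation}
\emph{tame} if every $p_j$ is at most $\mu$ and the exponent of $G$ divides $E^\kappa$. Allowing several factors will be convenient for homomorphisms and for reduction modulo primes.

\begin{remark}\label{re:tame}
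A group is tame, for suitable $\mu$ and $\kappa$, if the prime powers dividing its exponent are tiny. It is also tame if the primes dividing its order are polylogarithmic. Indeed, suppose $\GL_n(\F_p)$ has an element of order $r^k$, with $r$ prime. If $r=p$, then $r^k<pn$. Otherwise $r^k$ divides $p^f-1$ for some $f\le n$. It then divides $f(p^{r-1}-1)$ if $r$ is odd, and $f(p^2-1)$ if $r=2$. In every case $k\le r\log_2p+\log_2n$.

Luks bounds only the primes, so our hypothesis is somewhat stronger than his. For tiny $p$, the two differ only if some $p^{r-1}-1$ is divisible by $r^k$ with $k$ larger than polylogarithmic. If $\kappa$ is merely tiny, our proofs give polynomially many processors and time polynomial in $\kappa+\log L$.
\end{remark}

\section{Computing in enveloping algebras}

Until a membership test is available, we study a subgroup through its linear span. This section collects the computations we need. They are essentially known; see~\cite{Eb,LM} and the references in the proofs. Algebras are given by bases over the prime field, and a subalgebra may have an identity element different from that of the ambient algebra.

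\begin{lemma}\label{le:span}
Let $G=\langle S\rangle$ be as in \eqref{eq:product}, and let $\rho:G\to\GL_m(\F_r)$, with $m$ and $r$ tiny, be a representation that can be evaluated in \NC. There is an \NC{} algorithm that finds a list $T\subseteq G$, consisting of words of length at most $2m^2$ in $S$, such that $\rho(T)$ is a basis of the span of $\rho(G)$.
\end{lemma}

\begin{proof}
Choose $T_0\subseteq S\cup\{1\}$, and then $T_{j+1}\subseteq T_jT_j$, to be maximal sublists with linearly independent images. Then $|T_j|\le m^2$, and $\rho(T_j)$ spans the images of all positive words of length at most $2^j$. The span of the words of length at most $k$ increases strictly with $k$ until it becomes stationary, so $\lceil\log_2m^2\rceil$ rounds suffice.
\end{proof}

We call $T$ a \emph{spanning list} for $\rho$. The submodule generated by a vector $v$ is spanned by the vectors $v\rho(t)$, $t\in T$. The same doubling computes the algebra generated by any list of matrices. Applying it to conjugates that span the relevant conjugacy classes, we obtain a basis of the span of a normal closure $N=\langle Y^G\rangle$, and this basis consists of elements of $N$.

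\begin{lemma}\label{le:algebra}
Let $p$ be a tiny prime. There are \NC{} algorithms that compute
\begin{enumerate}[(i)]
\item $x^a$, given $x\in M_n(\F_p)$ and a positive integer $a$ in binary;
\item the primitive idempotents of a commutative semisimple subalgebra of $M_n(\F_p)$;
\item all $r$-th roots of unity in a field $F\subseteq M_n(\F_p)$, given a tiny prime $r\neq p$;
\item the radical $J$ of a unital subalgebra $B\subseteq M_n(\F_p)$, and all powers of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We follow Fich and Tompa~\cite{FT}. The map $y\mapsto y^p$ is linear on $\F_p[x]$, so the elements $x^{p^i}$ with $p^i\le a$ are obtained from powers of its matrix. Multiply them according to the base $p$ digits of $a$.

(ii) As in Berlekamp's algorithm~\cite{Ber}, solve the linear equation $y^p=y$. Its solution space is the span of the primitive idempotents. Each element $b$ of a basis of this space decomposes the identity $e$ into the orthogonal idempotents $e-(b-ce)^{p-1}$, $c\in\F_p$. Form the common refinement of these decompositions by multiplying them in pairs along a balanced binary tree, discarding zeros. No decomposition has more than $n$ non-zero terms.

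(iii) Apply (ii) to $F[z]/(z^r-1)$. The roots are the images of $z$ in the components of dimension one over $F$.

(iv) R\'onyai~\cite[\S2]{Ron} proves that there are ideals
\[
B=I_{-1}\supseteq I_0\supseteq\cdots\supseteq I_{\lfloor\log_pn\rfloor}=J
\]
with the following properties. If $\tilde a$ denotes an integer lift of $a$, then the function $f_i(a)=p^{-i}\Tr(\tilde a^{p^i})\bmod p$ is well defined and linear on $I_{i-1}$, and
\[
I_i=\{a\in I_{i-1}\mid f_i(ab)=0\text{ for all }b\in B\}.
\]
Thus $J$ is found by solving $O(\log n)$ linear systems in succession. For each $k\le n$, compute $J^k$ by repeated squaring, selecting a basis after every multiplication.
\end{proof}

Finally, we record a form of Clifford's theorem.

\begin{lemma}\label{le:clifford}
Suppose that a group $H\le B^\times$ spans a semisimple algebra $B$. Then every subalgebra of $B$ that is invariant under conjugation by $H$ is semisimple.
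\end{lemma}

\begin{proof}
The radical $R$ of the subalgebra satisfies $hR=Rh$ for all $h\in H$. Hence $BR=RB$ is a nilpotent ideal of $B$, and $R=0$.
\end{proof}

\section{Permutation representations and solvability}

In \S\ref{se:descent} we show how to lower the degree of a solvable group by passing to a subgroup of controlled index. In \S\ref{se:action} we iterate this step to obtain a small permutation representation, and with it a test for solvability. Tameness is not assumed in this section.

\subsection{Lowering the degree}\label{se:descent}

A finite simple algebra is isomorphic to $M_d(K)$, where $K$ is its center. We call $d$ its \emph{degree}. It is the largest possible number of pairwise orthogonal non-zero idempotents in the algebra, so a simple subalgebra has degree at most $d$.

\begin{lemma}\label{le:descent}
Let $B\subseteq M_n(\F_p)$ be a simple algebra of degree $d>1$, spanned by a group $H\le B^\times$. There is an \NC{} algorithm that, given generators of $H$, either correctly reports that $H$ is not solvable, or finds an integer $t\ge2$, a subalgebra $C\subseteq B$, and a non-zero idempotent $e_1\in B$ such that the centralizer $H_1=C_H(C)$ has the following properties:
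\begin{enumerate}[(i)]
\item $|H:H_1|\le t^7$;
\item $H_1$ commutes with $e_1$, and $H_1e_1$ spans a simple algebra of degree at most $d/t$.
\end{enumerate}
The algorithm also finds a right transversal for $H_1$ in $H$, as words of polynomial length in the generators.
\end{lemma}

\begin{proof}
Let $K$ be the center of $B$. Bars denote images under the conjugation action $H\to\GL(B)$, whose kernel is $H\cap K$.

\smallskip
\textsc{Step 1.} We find $x\in H\setminus K$ whose normal closure $N=\langle x^H\rangle$ has abelian image $\bar N$. Start with any generator $x\notin K$; there is one because $d>1$. Let $T$ be a spanning list for the conjugation action of $H$ on $\mathrm{End}_{\F_p}(B)$. The operators $\overline{x^h}$, $h\in T$, span the conjugacy class of $\bar x$. So if $[x,x^h]\in K$ for all $h\in T$, then $\bar x$ commutes with all its conjugates, and $\bar N$ is abelian. Otherwise replace $x$ by one of the commutators $[x,x^h]\notin K$ and repeat.

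After $j$ replacements, $x$ is a non-trivial element of the derived subgroup $H^{(j)}$. If $j$ reaches $\ell$, then $H$ is not solvable by (B1), and we stop.

\smallskip
\textsc{Step 2.} Compute the algebra $D$ generated by $K$ and $N$, and its center $F\supseteq K$. By Lemma~\ref{le:clifford}, $D$ is semisimple. We now arrange that either $F\ne K$ or $\bar N$ is a minimal normal subgroup of $\bar H$.

Suppose $F=K$. Every $u\in N$ is a common eigenvector for the conjugation action of $N$ on the $K$-space $D$, with character $v\mapsto[u,v]\in K^\times$. If $u$ and $u'$ have the same character, then $u^{-1}u'$ is central in $D$ and so lies in $K$. Representatives of the cosets of $N\cap K$ in $N$ are therefore linearly independent over $K$. Consequently
\begin{equation}\label{eq:dimension}
\dim_K K[N_0]=|\bar N_0|\qquad\text{for every subgroup }N_0\le N,
\end{equation}
where $K[N_0]$ is the $K$-span of $N_0$.

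Compute a list of elements of $N$ with the same span as $N$. By the independence just proved, it meets every coset of $N\cap K$. Among its members $y\notin K$, choose one for which $K[\langle y^H\rangle]$ has least dimension. By \eqref{eq:dimension}, the image of $\langle y^H\rangle$ is a minimal normal subgroup of $\bar H$. Replace $x$ by $y$ and recompute $N$, $D$ and $F$.

\smallskip
\textsc{Step 3.} We define $t$ and $C$, find the transversal, and find an idempotent $e'\neq 0$ commuting with $H_1$ such that
\begin{equation}\label{eq:semisimple}
H_1e'\text{ spans a semisimple subalgebra of a simple algebra of degree }d/t.
\end{equation}

\emph{Case $F\ne K$.} Decompose $F=F_1\times\cdots\times F_k$ into fields by Lemma~\ref{le:algebra}(ii). The group $H$ permutes the factors transitively, because the sum of their identities over an orbit is a central idempotent of $B$. They therefore have a common dimension $f$ over $K$. Put $t=kf\ge2$ and $C=F_1$, and let $e'$ be the identity of $F_1$.

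For $h\in H$, let $\iota_h:F_1\to F$ be conjugation by $h$. The distinct maps $\iota_h$ correspond to the right cosets of $H_1$. Each is a $K$-linear field isomorphism onto some $F_j$, so $|H:H_1|\le kf=t$. By Dedekind's lemma, applied to each $F_j$ separately, the distinct maps $\iota_h$ are linearly independent. Let $T'$ be a spanning list for the action of $H$ on $F$. Every $\iota_h$ is a linear combination of the maps $\iota_{h'}$ with $h'\in T'$, and so equals one of them. Removing repetitions from $T'$ thus gives a transversal.

The algebra $e'Be'$ is simple of degree $d/k$. The centralizer of its subfield $F_1$ is simple of degree $d/(kf)=d/t$, and contains $H_1e'$. Let $H^*$ be the centralizer of $e'$ in $H$. For $h\notin H^*$ we have $e'he'=h(e')^he'=0$, so $H^*e'$ spans $e'Be'$. Since $H_1$ is the kernel of the action of $H^*$ on $F_1$, it is normal in $H^*$. Lemma~\ref{le:clifford} now gives \eqref{eq:semisimple}.

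\emph{Case $F=K$.} Here $D$ is simple with center $K$. Let $t$ be its degree; by \eqref{eq:dimension}, $t^2=|\bar N|>1$. Put $C=D$ and let $e'$ be the identity of $B$. The subgroup $H_1$ is normal in $H$ and lies in the centralizer of $D$ in $B$, which is simple of degree $d/t$. Lemma~\ref{le:clifford} again gives \eqref{eq:semisimple}.

By Step 2, $\bar N$ is an elementary abelian group on which $H$ acts irreducibly. If $H$ is solvable, then (B2) gives
\[
|H:C_H(\bar N)|\le|\bar N|^{9/4}=t^{9/2}.
\]
An element $h\in C_H(\bar N)$ defines a homomorphism $\bar N\to K^\times$ by $\bar u\mapsto[u,h]$, and this homomorphism determines the action of $h$ on $D$. There are at most $|\bar N|=t^2$ such homomorphisms. Hence $|H:H_1|\le t^{13/2}$.

To list $H/H_1$, which is the image of $H$ in $\GL(D)$, start with the identity and the generators, and repeatedly form all products of two elements, keeping one word for each image. If more than $t^7$ images appear, report that $H$ is not solvable. A ball of radius $R$ in a Cayley graph is either the whole group or has more than $R$ elements, so $\lceil\log_2t^7\rceil$ rounds suffice.

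\smallskip
\textsc{Step 4.} Membership of an element of $H$ in $H_1$ is tested by commuting it with a basis of $C$. We can therefore form the Schreier generators of $H_1$ and compute the span of $H_1e'$. Let $e_1$ be a primitive idempotent of the center of this algebra. Then (ii) follows from \eqref{eq:semisimple}.

\smallskip
\emph{Complexity.} All representations used have dimension at most $n^4$, and $t\le d\le n$. The loop in Step 1 has $O(\log n)$ rounds and passes on one matrix. The loop in Step 3 has $O(\log n)$ rounds and passes on at most $t^7$ words of length at most $2t^7$. Everything else is a bounded number of parallel applications of (A1) and Lemmas~\ref{le:span} and~\ref{le:algebra}.
\end{proof}

\subsection{An action with abelian kernel}\label{se:action}

\begin{theorem}\label{th:action}
There is an \NC{} algorithm that, given a completely reducible group $G=\langle S\rangle\le\GL_n(\F_p)$ with $p$ tiny, either correctly reports that $G$ is not solvable, or constructs an action of $G$ on a set $\Omega$ of at most $n^7$ points whose kernel is abelian. The permutation induced by any element of $G$ can be computed in \NC.
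\end{theorem}

\begin{proof}
\emph{Algorithm.} The span of $G$ is semisimple. We treat its primitive central idempotents $e_0$ in parallel. Put $H_0=G$. At stage $i$ we have
\begin{itemize}
\item generators of a subgroup $H_i$ and a right transversal for it in $G$;
\item a list of matrices whose centralizer in $G$ is $H_i$;
\item a non-zero idempotent $e_i$, commuting with $H_i$, such that $H_ie_i$ spans a simple algebra $B_i\subseteq B_0$ of some degree $d_i$.
\end{itemize}
If $d_i>1$, apply Lemma~\ref{le:descent} to $H_ie_i$. If this group is reported not to be solvable, then neither is $G$. Otherwise we obtain $t_i$, $C_i$ and $e_{i+1}$. An element $h\in H_i$ commutes with an element of $B_i$ exactly when $he_i$ does. So $H_{i+1}=C_{H_i}(C_i)$ commutes with $e_{i+1}$ and has index at most $t_i^7$ in $H_i$, and the words supplied by the lemma give a transversal. Form Schreier generators, multiply the two transversals, and append a basis of $C_i$ to the list of matrices.

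Let $m$ be the stage at which $d_m=1$. We take $\Omega$ to be the disjoint union, over all $e_0$, of the sets of right cosets of $H_m$ in $G$. To find the action of $g\in G$, test in parallel whether $ugv^{-1}\in H_m$ for all $u,v$ in the transversal.

\emph{The kernel.} Let $A$ be the kernel and $A'$ its derived subgroup. Fix $e_0$. Since $A\le H_m$ and $B_m$ is commutative, $e_m$ belongs to the set
\[
I=\{b\in B_0\mid (a-1)b=0\text{ for all }a\in A'\}.
\]
This set is a right ideal of $B_0$. It is also a left ideal, because $(a-1)gb=g(a^g-1)b$ for $g\in G$. As $B_0$ is simple, $e_0\in I$. Summing over all $e_0$ gives $A'=1$.

\emph{Complexity and degree.} Since $d_{i+1}\le d_i/t_i$, we have $t_0\cdots t_{m-1}\le d_0\le n$. So there are at most $\log_2n$ stages, and at every stage $|G:H_i|\le d_0^7$ and $H_i$ is given by at most $d_0^7|S|$ generators. The degrees $d_0$ of the various components have sum at most $n$, whence $|\Omega|\le n^7$.
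\end{proof}

For an arbitrary group $G\le\GL_n(\F_p)$, let $J$ be the radical of its span and put
\begin{equation}\label{eq:flag}
V_0=\F_p^n,\qquad V_j=V_0J^j\quad(j\ge1).
\end{equation}
Then $V_n=0$. Let $G^{\mathrm{ss}}$ be the image of $G$ in its action on $\bigoplus_jV_j/V_{j+1}$. This group is completely reducible, since $J$ acts as zero. The kernel of $G\to G^{\mathrm{ss}}$ is unipotent, and the map is computable in \NC{} by Lemma~\ref{le:algebra}(iv).

\begin{theorem}\label{th:solvable}
There is an \NC{} algorithm that, given generators of a matrix group over a finite field of tiny characteristic, decides whether the group is solvable.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:action} to $G^{\mathrm{ss}}$. If it returns an action, the kernel of $G\to\mathrm{Sym}(\Omega)$ is unipotent-by-abelian. Thus $G$ is solvable if and only if its image is, and we apply (A3).
\end{proof}

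\section{Reduction, membership, and presentations}

We now give coordinates to the elements of a tame solvable group. In \S\ref{se:reduction} we adapt the power-commutator bases of~\cite{LM} to any short normal series with computable factors. We construct such a series in \S\ref{se:series} and solve the membership problem in \S\ref{se:membership}.

\subsection{Reduction along a linear series}\label{se:reduction}

Let $G=\langle S\rangle$ be as in \eqref{eq:product}. A \emph{linear series} for $G$ is a chain of normal subgroups
\[
G=G_1\ge G_2\ge\cdots\ge G_{s+1},\qquad s=(\log L)^{O(1)},
\]
together with $G$-modules $M_i=\bigoplus_r\F_r^{m_{ir}}$ and homomorphisms $\lambda_i:G_i\to M_i$ such that
\[
\ker\lambda_i=G_{i+1},\qquad\lambda_i(x^g)=\lambda_i(x)\cdot g\quad(x\in G_i,\ g\in G).
\]
The primes $r$ and the dimensions $m_{ir}$ must be tiny. Both $\lambda_i$ and the action on $M_i$ must be computable in \NC{} from stored data of polynomial size. The series is \emph{complete} if $G_{s+1}=1$.

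We require neither that $\lambda_i$ be surjective nor that generators of $G_i$ be known. A linear series can therefore be restricted to a subgroup, or pulled back along a homomorphism computable in \NC.

Let $N$ be a normal subgroup of $G$, and put $N_i=N\cap G_i$. A \emph{basis} of $N$ consists of lists $X_i\subseteq N_i$, for $1\le i\le s$, such that each $\lambda_i(x)$ with $x\in X_i$ has prime order $r_x$, and $\lambda_i(N_i)$ is the direct sum of the groups $\langle\lambda_i(x)\rangle$. Let $x_1,\ldots,x_m$ be the concatenation of $X_1,\ldots,X_{i-1}$, and write $r_j=r_{x_j}$. Every $g\in N$ has a unique expression
\begin{equation}\label{eq:sift}
g=x_1^{a_1}\cdots x_m^{a_m}\,\sigma_i(g),\qquad0\le a_j<r_j,\quad\sigma_i(g)\in N_i.
\end{equation}
We find it by \emph{sifting}: express $\lambda_1(g)$ in terms of $\lambda_1(X_1)$, divide $g$ on the left by the corresponding product, and continue with $\lambda_2$. This is an \NC{} computation.

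\begin{lemma}\label{le:reduction}
There is an \NC{} algorithm that, given $G=\langle S\rangle$, a linear series for $G$, and a list $Y\subseteq G$, computes a basis of $N=\langle Y^G\rangle$ and a list whose normal closure in $G$ is $N_{s+1}$. It also produces a straight-line program of polynomial size for the basis over $S\cup Y$.
\end{lemma}

\begin{proof}
\emph{Algorithm.} Suppose $X_1,\ldots,X_{i-1}$ are known, with concatenation $x_1,\ldots,x_m$. Let $R_i$ be the list of residues $\sigma_i(g)$, where $g$ runs over the elements
\begin{equation}\label{eq:relations}
y\quad(y\in Y),\qquad x_j^{\,u}\quad(u\in S),\qquad x_j^{r_j},\qquad x_k^{x_j}\quad(j<k).
\end{equation}
We claim that the normal closure $R$ of $R_i$ in $G$ equals $N_i$.

Certainly $R\le N_i$. Modulo $R$, the subgroup $\langle x_1,\ldots,x_m\rangle$ contains $Y$ and is normalized by $S$, so it equals $N/R$. Next, the expressions \eqref{eq:sift} for $x_j^{r_j}$ and $x_k^{x_j}$ involve only $x_{j+1},\ldots,x_m$. To see this, let $x_j\in X_a$. Then $x_j^{r_j}\in N_{a+1}$. The element $x_k^{x_j}$ lies in $x_kN_{a+1}$ if $x_k\in X_a$, and in $N_{a+1}$ otherwise. So, modulo $R$, the subgroup $\langle x_{j+1},\ldots,x_m\rangle$ is normalized by $x_j$ and contains $x_j^{r_j}$. It follows that
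\begin{equation}\label{eq:count}
|N:R|\le r_1\cdots r_m=|N:N_i|,
\end{equation}
which proves the claim.

For $i\le s$, the claim shows that $\lambda_i(N_i)$ is the submodule of $M_i$ generated by $\lambda_i(R_i)$. Let $q$ be the exponent of $M_i$, which is squarefree. For each prime $r$ dividing $q$, find a spanning list $T_r$ for the action on $\F_r^{m_{ir}}$. The images under $\lambda_i$ of the elements
\[
(y^{q/r})^t,\qquad y\in R_i,\ t\in T_r,
\]
span the $r$-component of $\lambda_i(N_i)$. Select elements whose images form a basis, and let $X_i$ be the union of these selections over all $r$. At the end, return the lists $X_i$ and $R_{s+1}$.

\emph{Complexity.} Each of the $s+1$ rounds is in \NC, the powers being computed by Lemma~\ref{le:algebra}(i). Only the lists $X_i$ are passed on, and together they have at most $\log_2|G|$ elements. Each of these elements is obtained from $S$, $Y$ and earlier basis elements by a straight-line program of polynomial size. The concatenation of these programs again has polynomial size.
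\end{proof}

\subsection{Construction of a complete series}\label{se:series}

\begin{proposition}\label{pr:series}
There is an \NC{} algorithm that, given a tame solvable group $G$, constructs a complete linear series for $G$.
\end{proposition}

\begin{proof}
We may assume that $G\le\GL_n(\F_p)$. Indeed, given series for the projections of $G$ to the factors in \eqref{eq:product}, we pad them to the same length, take their direct product, and restrict to $G$. We build the series in three parts.

\emph{Permutation layers.} Apply Theorem~\ref{th:action} to $G^{\mathrm{ss}}$, obtaining an action with image $P$ and abelian kernel $A$. Put
\[
P_1=P,\qquad P_{j+1}=P_j'P_j^E.
\]
These subgroups are characteristic in $P$. Since the exponent of $P$ divides $E^\kappa$, we have $P_{j+\kappa}\le P_j'$. Hence $P_{1+\kappa\ell}=1$ by (B1).

The group $P_{j+1}$ is generated by $P_j'$ and the $E$-th powers of the generators of $P_j$. It is computed by (A3) and Lemma~\ref{le:algebra}(i). After each round we discard, in parallel, every generator that lies in the group generated by its predecessors. At most $\log_2|P|$ generators remain.

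The quotient $P_j/P_{j+1}$ is abelian of exponent dividing $E$. For a prime $r\le\mu$, its $r$-component is generated by the $(E/r)$-th powers of the generators of $P_j$. Discarding redundant elements modulo $P_{j+1}$ gives a basis of this component. Let $b_1,\ldots,b_k$ be the union of these bases. The $b_a$-coordinate of $g\in P_j$ is the least $c\ge0$ such that
\[
gb_a^{-c}\in\langle P_{j+1},\ b_l\ (l\ne a)\rangle.
\]
Thus coordinates, and with them the matrices of the conjugation action, are computed by parallel membership tests. Pulling back to $G$ gives a linear series that ends at the preimage of $A$.

\emph{Semisimple layers.} Apply Lemma~\ref{le:reduction} to this partial series, with $Y=S$. We obtain elements whose normal closure in $G^{\mathrm{ss}}$ is $A$, and hence a basis of the span $F$ of $A$. The algebra $F$ is commutative, and it is semisimple by Lemma~\ref{le:clifford}. Decompose it into fields $F_1,\ldots,F_k$, and put
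\[
M=\{u\in F^\times\mid u^E=1\}.
\]
This is the direct product, over all $a\le k$ and all primes $r\le\mu$ other than $p$, of the groups of $r$-th roots of unity in $F_a$. List each of these groups by Lemma~\ref{le:algebra}(iii), and choose a generator of each non-trivial one. To find a coordinate of $u\in M$, look up the component of $u^{E/r}$ in $F_a$ and divide its exponent by $E/r$ modulo $r$. This also gives the matrices of the conjugation action of $G^{\mathrm{ss}}$ on $M$.

Let $A_j=\{a\in A\mid a^{E^j}=1\}$, so that $A=A_\kappa\ge\cdots\ge A_0=1$. The map
\[
A_j\to M,\qquad a\mapsto a^{E^{j-1}},
\]
is an equivariant homomorphism with kernel $A_{j-1}$. Pulling these maps back extends the series to the kernel of $G\to G^{\mathrm{ss}}$.

\emph{Unipotent layers.} With $V_j$ as in \eqref{eq:flag}, put
\[
\mathfrak n_k=\{a\in M_n(\F_p)\mid V_ja\subseteq V_{j+k}\text{ for all }j\}.
\]
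The kernel of $G\to G^{\mathrm{ss}}$ is $G\cap(1+\mathfrak n_1)$. Since $\mathfrak n_k\mathfrak n_k\subseteq\mathfrak n_{2k}$, the map
\[
G\cap(1+\mathfrak n_k)\to\mathfrak n_k/\mathfrak n_{2k},\qquad g\mapsto g-1,
\]
is a homomorphism with kernel $G\cap(1+\mathfrak n_{2k})$. It is equivariant under conjugation and is computed by linear algebra. As $\mathfrak n_k=0$ for $k\ge n$, taking $k=1,2,4,\ldots$ completes the series.

The total number of layers is at most $\kappa\ell+\kappa+\lceil\log_2n\rceil$.
\end{proof}

\subsection{Order, membership, and presentations}\label{se:membership}

\begin{theorem}\label{th:membership}
There are \NC{} algorithms that, given a tame solvable group $G=\langle S\rangle$,
\begin{enumerate}[(i)]
\item compute $|G|$, a composition series, and a consistent polycyclic presentation;
\item decide whether a given matrix $g$ lies in $G$, and if so find its normal form in that presentation and a straight-line program for $g$ over $S$;
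\item compute the normal closure of a given list of elements of $G$, and the derived series of $G$.
\end{enumerate}
Every subgroup is returned with at most $\log_2|G|$ generators.
\end{theorem}

\begin{proof}
Construct a complete linear series, and apply Lemma~\ref{le:reduction} with $Y=S$ to obtain a basis $x_1,\ldots,x_m$ of $G$. Then $|G|=r_1\cdots r_m$, and the subgroups $\langle x_j,\ldots,x_m\rangle$ form a composition series. Sifting gives relations
\begin{equation}\label{eq:presentation}
x_j^{r_j}=w_{jj},\qquad x_k^{x_j}=w_{jk}\quad(j<k),
\end{equation}
in which each $w_{jk}$ is a normal form in $x_{j+1},\ldots,x_m$. As in \eqref{eq:count}, the group presented by these relations has order at most $r_1\cdots r_m$, so it is $G$. This proves (i).

For (ii), run the sifting algorithm on $g$, with the time and processor bounds that are valid for elements of $G$. Accept if it returns exponents $a_j$ satisfying $g=x_1^{a_1}\cdots x_m^{a_m}$, which we check by multiplication. This happens exactly when $g\in G$. Combine this expression with the straight-line program for the basis.

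For (iii), Lemma~\ref{le:reduction} gives a basis of the normal closure. Each term of the derived series is the normal closure of the commutators of the generators of the previous term, and by (B1) there are $O(\log L)$ terms.
\end{proof}

\section{Homomorphisms and Hall subgroups}

In \S\ref{se:kernels} we compute kernels by reduction in the graph of a homomorphism, and deduce algorithms for several normal subgroups. In \S\ref{se:hall} we use the presentations \eqref{eq:presentation} to find Hall subgroups.

\subsection{Kernels}\label{se:kernels}

\begin{theorem}\label{th:kernel}
There is an \NC{} algorithm that, given tame solvable groups $G$ and $H$ and a homomorphism $\phi:G\to H$, specified on the generators of $G$, computes generators of $\ker\phi$. Given also $h\in\phi(G)$, it finds $g\in G$ with $\phi(g)=h$.
\end{theorem}

\begin{proof}
The group $\Gamma=\{(\phi(g),g)\mid g\in G\}$ is generated by the given pairs. Pull back a complete linear series of $H$ along the first projection. The resulting series of $\Gamma$ ends at $1\times\ker\phi$. Continue it with the intersections of $1\times\ker\phi$ with the terms of a complete linear series of $1\times G$, letting $\Gamma$ act on the modules through the second projection.

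Compute a basis of $\Gamma$ for the combined series. The basis elements in its second part generate $1\times\ker\phi$. The first components of those in its first part form a basis of $\phi(G)$. Sift $h$ through this basis, and let $g$ be the corresponding product of second components.
\end{proof}

Note that the image of a tame solvable group under a representation in characteristic at most $\mu$ is again tame and solvable. So the theorem applies to every such representation.

\begin{corollary}\label{co:center}
There are \NC{} algorithms that, given a tame solvable group $G$, compute
\begin{enumerate}[(i)]
\item $C_G(H)$ for any matrix group $H$ normalized by $G$, and in particular $Z(G)$;
\item $G\cap H$ for any tame solvable group $H$ normalized by $G$;
\item the Fitting subgroup of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) This is the kernel of the conjugation action of $G$ on the span of $H$, taken in each factor of \eqref{eq:product}.

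(ii) The group $GH$ is solvable, and it is tame with $2\kappa$ in place of $\kappa$. The pairs $(g,g)$ and $(h,1)$, for generators $g$ of $G$ and $h$ of $H$, generate the group $\{(gh,g)\mid g\in G,\ h\in H\}$. The kernel of its first projection is $1\times(G\cap H)$.

(iii) The Fitting subgroup is the intersection of the centralizers of the factors of any chief series. A basis of $G$ gives the modules $\lambda_i(G_i)\cong G_i/G_{i+1}$ explicitly. Filter each of their primary components by powers of the radical, as in \eqref{eq:flag}. The resulting factors are semisimple, and their simple summands are the factors of a chief series of $G$. Hence the Fitting subgroup is the kernel of the action on all these factors together.
\end{proof}

\subsection{Sylow and Hall subgroups}\label{se:hall}

We lift a Hall subgroup through the series one layer at a time. Each step uses the standard linear equations for a complement, as in~\cite{CNW}.

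\begin{theorem}\label{th:hall}
There is an \NC{} algorithm that, given a tame solvable group $G$ and a set $\pi$ of primes, finds a Hall $\pi$-subgroup of $G$. In particular, Sylow subgroups of $G$ can be found in \NC.
\end{theorem}

\begin{proof}
\emph{Algorithm.} Fix a complete linear series. We construct subgroups $Q_i\ge G_i$ such that $Q_i/G_i$ is a Hall $\pi$-subgroup of $G/G_i$, starting with $Q_1=G$. The output is $Q_{s+1}$.

Given $Q_i$, compute a basis for it relative to the restricted series. Let $U$ be the preimage in $G_i$ of the $\pi'$-component of $\lambda_i(G_i)$, and put $W=U/G_{i+1}$. Then $W$ is an abelian normal Hall $\pi'$-subgroup of $Q_i/G_{i+1}$.

Let $y_1,\ldots,y_k$ be the basis elements $x$ in the first $i$ layers with $r_x\in\pi$. All other basis elements lie in $U$. Take those relations \eqref{eq:presentation} whose left sides involve only the $y_j$, and delete all other letters from their right sides. The resulting relators hold in $Q_i/U$, and they present this group by the order count \eqref{eq:count}.

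For each such relator $w$ and all $a_1,\ldots,a_k\in W$, we have in $Q_i/G_{i+1}$
\[
w(y_1a_1,\ldots,y_ka_k)=w(y_1,\ldots,y_k)\,f_w(a_1,\ldots,a_k).
\]
Here $w(y_1,\ldots,y_k)\in W$, and $f_w:W^k\to W$ is a homomorphism because $W$ is abelian and normal. The remaining basis elements of layer $i$ give a basis of $W$. Evaluating the left side at the identity and at a basis of $W^k$, and applying $\lambda_i$, we find the constant term and the matrix of $f_w$.

The condition that the elements $y_ja_j$ satisfy all the relators is thus a system of linear equations over each of the fields $\F_r$. By the Schur--Zassenhaus theorem, $W$ has a complement, so these systems have a solution. Find one, lift each $a_j$ to $U$, and put
\[
Q_{i+1}=\langle y_1a_1,\ldots,y_ka_k,\ G_{i+1}\rangle.
\]
The group $Q_{i+1}/G_{i+1}$ is a quotient of $Q_i/U$ and also maps onto it. Its order is therefore $|Q_i:U|$, which is the $\pi$-part of $|G:G_{i+1}|$.

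\emph{Complexity.} There are $s$ rounds, each in \NC. The group $G_{i+1}$ is generated by the basis elements in the later layers, so each $Q_{i+1}$ is passed on with at most $\log_2|G|$ generators.
\end{proof}

\section{Algorithms in characteristic zero}

We now transfer our results to number fields by reduction modulo tiny primes. A number field is specified by an irreducible polynomial, and restriction of scalars lets us assume that $G=\langle S\rangle\le\GL_n(\Q)$. We enlarge $S$ so that $S=S^{-1}$. Let $\delta$ be a positive common denominator for the entries of the generators, and let $b\ge\delta$ bound the absolute values of the entries of the matrices $\delta u$, $u\in S$. Both numbers can be chosen with polynomially many bits. For a prime $p\nmid\delta$, write $G(p)$ for the image of $G$ in $\GL_n(\F_p)$.

\subsection{Solvability}

Reduction modulo primes was used in~\cite{BBCIL} for a randomized test of solvability. To obtain a deterministic parallel test, we show that a tiny prime always suffices.

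\begin{lemma}\label{le:prime}
There is an absolute constant $c$ with the following property. If $G$ is not solvable, then $G(p)$ is not solvable for some prime $p\le L^c$ with $p\nmid\delta$.
\end{lemma}

\begin{proof}
A non-trivial element of $G^{(\ell)}$ remains non-trivial modulo almost all primes. By (B1), there is thus a least prime $p\nmid\delta$ for which $G(p)$ is not solvable. Put $m=\lceil n^2\log_2p\rceil$. Every strictly increasing chain of subgroups of $G(p)$ has length at most $m$. Hence the normal closure of any subset of $G(p)$ is generated by its conjugates under words of length at most $m$.

It follows by induction that $G(p)^{(j)}$ is generated by words that lie in the $j$-th derived subgroup of the free group on $S$ and have length at most $w_j$, where $w_0=1$ and $w_{j+1}=4w_j+2m$. Indeed, we take the commutators of the previous generators and conjugate them by words of length at most $m$. Since $w_{j+1}+m\le4(w_j+m)$, we have $w_\ell\le4^\ell(m+1)$.

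As $G(p)^{(\ell)}\ne1$, there is a non-trivial element $g\in G^{(\ell)}$ of length at most $w=4^\ell(m+1)$. The integer matrix $\delta^w(g-1)$ has a non-zero entry $z$, and $|z|\le2(nb)^w$. If $q<p$ is a prime not dividing $\delta$, then $G(q)$ is solvable, so $g$ is trivial modulo $q$ by (B1), and $q$ divides $z$. Therefore
\[
\prod_{q<p,\ q\text{ prime}}q\ \le\ 2\delta(nb)^w.
\]
By Chebyshev's estimate, the logarithm of the left side is at least a constant multiple of $p$ when $p\ge3$. Since $4^\ell=(2n)^{O(1)}$, we obtain $p\le L^{O(1)}\log p$, and hence $p\le L^{O(1)}$.
\end{proof}

\begin{theorem}\label{th:Qsolvable}
There is an \NC{} algorithm that, given finitely many invertible matrices over a number field, decides whether the group they generate is solvable.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:solvable} in parallel to $G(p)$ for all primes $p\le L^c$ not dividing $\delta$. By Lemma~\ref{le:prime}, $G$ is solvable exactly when all these groups are.
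\end{proof}

\subsection{Finite solvable groups}

To recover rational matrices from their reductions, we bound their entries by means of the trace form, in the manner of Burnside; compare~\cite{BBR}.

\begin{theorem}\label{th:Qfinite}
There is an \NC{} algorithm that, given generators of a matrix group over a number field, decides whether the group is finite and solvable. For such groups, and homomorphisms between them, problems \textup{(\ref{P:order})--(\ref{P:hall})} can be solved in \NC.
\end{theorem}

\begin{proof}
\emph{Size of the entries.} Suppose first that $G$ is finite and solvable. The proof of Lemma~\ref{le:span} works over $\Q$, and gives a basis $g_1,\ldots,g_m$ of the span of $G$ consisting of words of length at most $2n^2$. The trace of every element of $G$ is an integer of absolute value at most $n$. The matrix $\Theta=(\Tr(g_ig_j))$ is non-singular, since the span of $G$ is semisimple.

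Write $g\in G$ as $\sum c_ig_i$. Cramer's rule, applied to the equations
\[
\sum_i c_i\Tr(g_ig_j)=\Tr(gg_j),\qquad 1\le j\le m,
\]
shows that $c_i\det\Theta$ is an integer of absolute value at most $(mn)^m$. Put
\[
\Delta=|\det\Theta|\,\delta^{2n^2},\qquad\Lambda=m(mn)^m(nb)^{2n^2}.
\]
Then for every $g\in G$,
\begin{equation}\label{eq:entries}
\Delta g\text{ is an integer matrix with entries in }[-\Lambda,\Lambda].
\end{equation}
Both $\Delta$ and $\Lambda$ have polynomially many bits and are computable in \NC.

\emph{Reduction.} Choose distinct tiny primes $p_1,\ldots,p_k$, not dividing $\Delta$, whose product exceeds $2\Lambda$. A matrix satisfying \eqref{eq:entries} is determined by its reductions modulo these primes, and is recovered from them by (A2). So $G$ embeds in $\prod_j\GL_n(\F_{p_j})$, and both the embedding and its inverse are computable in \NC.

If $G$ has an element of prime power order $r^a>1$, then the cyclotomic polynomial of order $r^a$ has degree at most $n$, so $r^a\le2n$. The image of $G$ is therefore tame. We solve problems (\ref{P:order})--(\ref{P:hall}) in the image and lift the answers. For membership, we first reject any matrix that violates \eqref{eq:entries}. A matrix that satisfies \eqref{eq:entries} lies in $G$ exactly when its reduction lies in the image.

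\emph{Recognition.} For arbitrary $G$, run the procedure above with the time and processor bounds that are valid for finite solvable groups. Reject unless it returns invertible rational matrices $x_j$, relations of the form \eqref{eq:presentation}, and a normal form for each element of $S$, all with tiny exponents. Check these equalities over $\Q$, and accept if they hold. A finite solvable group is accepted. Conversely, matrices satisfying relations of the form \eqref{eq:presentation} generate a finite solvable group, and the normal forms show that this group contains $G$.
\end{proof}

\end{document}
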